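\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\defi}[1]{{\bf\upshape\sffamily #1}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\bbs}{\mathbb{S}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\eps}{\varepsilon}

\title[Pure free resolutions over quadrics]{From Clifford algebras and symmetric groups to pure free resolutions over quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

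\begin{document}

\begin{abstract}
We give a short proof of the theorem of Sam and VandeBogert that odd rank quadric hypersurface rings have pure free resolutions for all degree sequences. Tensoring the $\mathbb{Z}/2$-graded complexes of Eisenbud, Fl\o ystad, and Weyman with a Clifford algebra produces the resolutions in half a page, and works for quadrics of every rank. We also prove the detailed equivariant version of the theorem, using one explicit formula for an action of the symmetric group on tensor space.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns a problem in commutative algebra (pure resolutions over quadrics) whose known solution passes through a large amount of Lie theory. Our aim is to show that linear algebra suffices, once the corresponding complexes over free supercommutative algebras are known. We begin with the existence statement. Throughout, $\kk$ is a field of characteristic $0$.

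\subsection{Pure free resolutions}

A minimal graded free resolution is \defi{pure} with \defi{degree sequence} $d_0,d_1,\dots$ if its $i$th term is nonzero and generated in degree $d_i$. Over polynomial rings, the existence of pure resolutions was conjectured by Boij and S\"oderberg \cite{BS} and proved by Eisenbud, Fl\o ystad, and Weyman \cite{EFW}; a characteristic-free construction followed in \cite{ES}. Quadrics in two variables were treated in \cite{BBEG}. For quadrics of odd rank, the following is the theorem of Sam and VandeBogert \cite[Theorem 1.4]{SV}. We prove it with no condition on the rank.

\begin{theorem}\label{thm:main}
Let $A=\kk[x_1,\dots,x_m]/(q)$, where $q$ is a nonzero quadratic form, and let $d_0<d_1<\cdots<d_{m-1}$ be integers. Each of the following is the degree sequence of a pure free resolution of an $A$-module of finite length:
\begin{enumerate}
\item the finite sequence $d_0,d_1,\dots,d_{m-1}$;
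\item the infinite sequence $d_0,d_1,\dots,d_{m-1},d_{m-1}+1,d_{m-1}+2,\dots$.
\end{enumerate}
\end{theorem}

The idea is that the rank one quadric $\kk[x_1,\dots,x_{m-1},y]/(y^2)$ is a free supercommutative algebra, so it is already covered by \cite{EFW}. A Clifford algebra then turns the relation $y^2=0$ into $y^2=f(x)$, for any quadratic form $f$. The device is a familiar one for matrix factorizations \cite{BEH,Kn,Yo}. Part (1) also follows by base change from a Noether normalization (see \cite{IMW} for much more in that direction), so the substance is in part (2).

\subsection{The equivariant version}

The detailed form of the theorem, \cite[Theorem 6.3]{SV}, also provides a group action and identifies the terms. Let $V$ be an $m$-dimensional vector space with a symmetric bilinear form of rank $r$, and choose a decomposition $V=V_\circ\oplus\rad V$. Let $q\in V_\circ\otimes V_\circ$ be the symmetric tensor dual to the form on $V_\circ$, and set
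\[
A=S^\bullet(V)/(q),\qquad G={\rm O}(V_\circ)\times\GL(\rad V).
\]
Every quadric of rank $r$ arises in this way. For $r$ odd, the \defi{quadric Schur module} $\bbs^A_\lambda$ of \cite{SV} is a $G$-representation whose class in the representation ring is
\begin{equation}\label{eq:JT}
[\bbs^A_\lambda]=\det\big([A_{\lambda_i-i+j}]\big)_{i,j}.
\end{equation}
Since $G$ is reductive, this determines it up to isomorphism. Its existence will be part of what we prove.

\begin{theorem}\label{thm:equivariant}
Suppose that $r$ is odd. Pick positive integers $e_1,\dots,e_m$, set $e_i=1$ for $i>m$, and define $d_i$ and $\lambda^{(i)}$ as in \S\ref{ss:EFW}. There is a $G$-equivariant pure free resolution
\[
\cdots\to A(-d_2)\otimes\bbs^A_{\lambda^{(2)}}\to A(-d_1)\otimes\bbs^A_{\lambda^{(1)}}\to A\otimes\bbs^A_{\lambda^{(0)}}
\]
of a module of finite length.
\begin{enumerate}
\item If $e_m>1$, its degree sequence is $0,d_1,\dots,d_{m-1}$.
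\item If $e_m=1$, its degree sequence is $0,d_1,\dots,d_{m-1},d_{m-1}+1,d_{m-1}+2,\dots$.
\end{enumerate}
\end{theorem}

The plan of applying an exact, freeness-preserving functor to the complexes of \cite{EFW} is due to \cite{SV}. There the functor comes from the main theorem of the companion article \cite{SV2}, which rests on parabolic Verma modules, an orthosymplectic Howe duality, and the homology of Littlewood complexes. Freeness is then approached through isotropic Grassmannians and universal characters. We replace all of this by the observation that the operators
\[
(\text{flip})-(\text{insert }q)\circ(\text{contract})\circ L^{-1}
\]
satisfy the Coxeter relations on $V^{\otimes d}$. Here $L$ is a shift of one of Nazarov's Jucys--Murphy elements for the Brauer algebra \cite{Na}. The parity of $r$ enters only to make certain integer determinants odd.

Both proofs use only the theorem of \cite{EFW}, which is also the starting point of \cite{SV}, and standard facts about Schur functors. No result of \cite{SV} or \cite{SV2} is used. The realization of P\'olya frequency sequences by Koszul algebras in \cite{SV} is independent of the pure resolutions, and we do not address it.

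\subsection{Outline}

\S\ref{sec:prelim} recalls the EFW complexes. \S\ref{sec:clifford} contains the whole proof of Theorem~\ref{thm:main}.

The remaining sections do not depend on \S\ref{sec:clifford}. In \S\ref{sec:action} we construct the symmetric group action, and in \S\ref{sec:equivariant} we deduce Theorem~\ref{thm:equivariant}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Schur functors}

Let $E$ be a finite-dimensional vector superspace. We use the following facts from \cite{BR}; see also \cite[\S 2]{EFW}. The nonzero Schur modules $\bbs_\nu(E)$ are irreducible, pairwise non-isomorphic representations of $\mathfrak{gl}(E)$, and they obey the usual Pieri rule and Jacobi--Trudi identity. If $\dim E=(m-1|1)$, then
\begin{equation}\label{eq:hook}
\bbs_\nu(E)\neq0\iff\nu_m\le1.
\end{equation}

\subsection{EFW complexes}\label{ss:EFW}

Let $e_1,e_2,\dots$ be positive integers, with $e_i=1$ for $i\gg0$. Set
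\[
d_i=e_1+\cdots+e_i,\qquad \lambda_j=\sum_{k>j}(e_k-1),\qquad
\lambda^{(i)}=(\lambda_1+e_1,\dots,\lambda_i+e_i,\lambda_{i+1},\dots).
\]
In particular, $d_0=0$ and $\lambda^{(0)}=\lambda$.

\begin{theorem}[{\cite[Theorem 0.1]{EFW}}]\label{thm:EFW}
Let $E$ be a finite-dimensional vector superspace and $S=S^\bullet(E)$. The Pieri maps $\bbs_{\lambda^{(i)}}\to S^{e_i}\otimes\bbs_{\lambda^{(i-1)}}$ make
\[
\bF(E)_i=S(-d_i)\otimes\bbs_{\lambda^{(i)}}(E)\qquad(i\ge0)
\]
into an acyclic complex of $\mathfrak{gl}(E)$-equivariant graded free $S$-modules.
\end{theorem}

The Pieri maps are natural transformations of Schur functors, so the differentials preserve parity and are natural in $E$. We record two more properties.

\begin{lemma}\label{lem:EFW}
\begin{enumerate}
\item ${\rm H}_0(\bF(E))$ vanishes in degrees $\ge\lambda_1+e_1$.
\item Suppose that $\dim E=(m-1|1)$ and $e_i=1$ for $i>m$. If $e_m>1$, then $\bF(E)_i\ne0$ exactly for $i\le m-1$. If $e_m=1$, then $\bF(E)_i\neq0$ for all $i$.
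\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Proof of (1):} By the Pieri rule, $\bF(E)_0$ is multiplicity-free, and its summands in degree $j$ are the $\bbs_\nu(E)$ with $\nu/\lambda$ a horizontal strip of size $j$. Such a $\nu$ has $\nu_1\ge j$ and $\nu_2\le\lambda_1$. If $j\ge\lambda_1+e_1$, then $\bbs_\nu(E)$ occurs in $\bF(E)_1$. It does not occur in $\bF(E)_2$, because $\lambda^{(2)}_2=\lambda_1+1$. By acyclicity it therefore lies in the image of $\bF(E)_1$.

\textbf{Proof of (2):} We have $\lambda^{(i)}_m=0$ for $i<m$ and $\lambda^{(i)}_m=e_m$ for $i\ge m$. Apply \eqref{eq:hook}.
\end{proof}

\section{Pure free resolutions over quadric hypersurface rings}\label{sec:clifford}

After diagonalizing and rescaling $q$, we may write $q=y^2-f$ with $f=\sum_{i=1}^{m-1}a_ix_i^2$, where some $a_i$ may be zero. Set
\[
T=\kk[x_1,\dots,x_{m-1}],\qquad A=T[y]/(y^2-f),\qquad B=T[y]/(y^2).
\]
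With the $x_i$ even and $y$ odd, $B=S^\bullet(E)$ for a superspace $E$ of dimension $(m-1|1)$. Let $C$ be the Clifford algebra on anticommuting generators $\gamma_1,\dots,\gamma_{m-1}$ with $\gamma_i^2=a_i$. It has dimension $2^{m-1}$, and we place it in degree $0$.

\begin{construction}
Let $M$ be a graded $B$-module with a compatible $\mathbb{Z}/2$-grading. Its parity involution $\eps$ commutes with $T$ and anticommutes with $y$. On the graded $T$-module $\Psi(M)=M\otimes_\kk C$, consider the $T$-linear operator of degree $1$
\[
Y=y\otimes1+\sum_i\eps x_i\otimes\gamma_i .
\]
The cross terms in $Y^2$ cancel and $y^2=0$, so $Y^2=f$. Letting $y\in A$ act by $Y$ therefore makes $\Psi(M)$ a graded $A$-module. The functor $\Psi$ is exact on parity-preserving maps.
\end{construction}

\begin{lemma}\label{lem:clifford}
If $M=B$, with its generator of either parity, then $\Psi(M)\cong A\otimes C$ is a free $A$-module generated in degree $0$.
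\end{lemma}

\begin{proof}
Let $c$ run over a basis of $C$. The elements $1\otimes c$ and $y\otimes c$ form a $T$-basis of $\Psi(M)$. Since $Y(1\otimes c)=y\otimes c\pm\sum_ix_i\otimes\gamma_ic$, so do the elements $1\otimes c$ and $Y(1\otimes c)$. As $1,y$ is a $T$-basis of $A$, the $1\otimes c$ form an $A$-basis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Shift the grading so that $d_0=0$. Put $e_i=d_i-d_{i-1}$ for $1\le i<m$ and $e_i=1$ for $i>m$. Take $e_m=2$ in case (1) and $e_m=1$ in case (2). By Theorem~\ref{thm:EFW} and Lemma~\ref{lem:EFW}, $\bF(E)$ is a pure $B$-free resolution, with the required degree sequence, of a finite-dimensional module $M$. By Lemma~\ref{lem:clifford}, $\Psi(\bF(E))$ is an $A$-free resolution of the finite-dimensional module $M\otimes C$, with generators in the same degrees. It is minimal because these degrees strictly increase.
\end{proof}

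\section{A symmetric group action}\label{sec:action}

From now on we use the notation of Theorem~\ref{thm:equivariant}, so $r$ is odd. The algebra $A$ is the quotient of the tensor algebra on $V$ by the ideal generated by
\[
R=\textstyle\bigwedge^2V\oplus\kk q\subseteq V\otimes V.
\]
We will make $\fS_d$ act on $V^{\otimes d}$ in such a way that $R$ takes over the usual role of $\bigwedge^2V$.

\subsection{The operators}

Let $\pi\colon V\to V_\circ\subseteq V$ be the projection. On any tensor power of $V$, let $P$ swap the first two factors, let $c$ contract the first two factors using the form, and let $\iota(z)=q\otimes z$. Define
\[
\Omega=(\pi\otimes\pi)P-\iota c\ \text{ on }V\otimes V,\qquad
L_n=\frac r2+\sum_{j=2}^{n+1}\Omega_{1j}\ \text{ on }V\otimes V^{\otimes n},
\]
where $\Omega_{1j}$ is $\Omega$ acting on factors $1$ and $j$. All of these maps are $G$-equivariant.

\begin{lemma}\label{lem:L}
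\begin{enumerate}
\item The operators $L_n$ and $L_n\pm1$ are invertible.
\item $L_n$ commutes with $\pi\otimes1$, and with $1\otimes h$ for each $G$-equivariant endomorphism $h$ of $V^{\otimes n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may extend scalars and choose a basis of $V$ consisting of an orthonormal basis $v_1,\dots,v_r$ of $V_\circ$ and a basis of $\rad V$. Let $E_{ab}$ be the matrix units and $F_{ab}=E_{ab}-E_{ba}\in\mathfrak{so}(V_\circ)$ for $a,b\le r$. Then $\Omega=\sum_{a<b}F_{ab}\otimes F_{ba}$, so
\[
L_n=\frac r2+\sum_{a<b}F_{ab}\otimes F_{ba}|_{V^{\otimes n}}.
\]
This gives (2). It also shows that $2L_n$ and $2(L_n\pm1)$ are integer matrices congruent to the identity modulo $2$. Their determinants are odd, which gives (1).
\end{proof}

\begin{construction}
For $n\ge0$, define
\[
\theta_n=c\,(1\otimes L_n^{-1})\colon V^{\otimes(n+2)}\to V^{\otimes n},\qquad
\tau_n=P-\iota\theta_n\colon V^{\otimes(n+2)}\to V^{\otimes(n+2)}.
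\]
On $V^{\otimes d}$, set $s_i=1^{\otimes(i-1)}\otimes\tau_{d-i-1}$ for $1\le i<d$.
\end{construction}

\begin{theorem}\label{thm:action}
The operators $s_i$ define an action of $\fS_d$ on $V^{\otimes d}$ that commutes with $G$. Moreover:
\begin{enumerate}
\item the subgroup $\fS_{d-1}=\langle s_2,\dots,s_{d-1}\rangle$ acts on $V\otimes V^{\otimes(d-1)}$ through its action on $V^{\otimes(d-1)}$;
\item the image of $1-s_i$ is $V^{\otimes(i-1)}\otimes R\otimes V^{\otimes(d-i-1)}$.
\end{enumerate}
\end{theorem}

\begin{example}
We have $\tau_0=P-\frac2r\iota c$. For $r=m=2$, it is observed in \cite[Remark 5.20]{SV} that $\tau_0\otimes1$ and $1\otimes\tau_0$ violate the braid relation. Our $s_i$ is allowed to depend on the factors to its right, in the manner of a dynamical $R$-matrix. For instance, if $r=m=3$, then
\[
\theta_1(u\otimes v\otimes w)=\tfrac65\langle u,v\rangle w-\tfrac45\langle v,w\rangle u-\tfrac45\langle u,w\rangle v .
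\]
\end{example}

\subsection{The Coxeter relations}

Fix $n\ge0$ and work on $V^{\otimes(n+3)}$. Let $P_1$ swap factors $1,2$ and let $P_2$ swap factors $2,3$. Let $\iota_{12},\iota_{13},\iota_{23}\colon V^{\otimes(n+1)}\to V^{\otimes(n+3)}$ insert $q$ in the indicated positions, so that $P_2\iota_{12}=\iota_{13}=P_1\iota_{23}$. Set
\[
\alpha=\theta_{n+1},\qquad\beta=1\otimes\theta_n,\qquad g=(\pi\otimes1)L_n^{-1}.
\]
Directly from the definitions,
\[
s_1=P_1-\iota_{12}\alpha,\qquad s_2=P_2-\iota_{23}\beta,\qquad\beta\iota_{12}=g .
\]
Everything follows from one identity.

\begin{lemma}\label{lem:key}
We have $\alpha s_2+g\alpha=\beta P_1$. Equivalently, $\alpha s_2=\beta s_1$.
\end{lemma}

\begin{proof}
On $V^{\otimes(n+2)}$ we have $L_{n+1}=P(1\otimes L_n)P+\Omega_{12}$ and $\Omega_{12}P=\pi\otimes\pi\otimes1-\iota c$. Hence
\[
L_{n+1}P(1\otimes L_n^{-1})=P+\pi\otimes g-\iota\theta_n=\tau_n+\pi\otimes g .
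\]
By Lemma~\ref{lem:L}, $\pi\otimes g$ commutes with $L_{n+1}$, so
\[
L_{n+1}^{-1}\tau_n+(\pi\otimes g)L_{n+1}^{-1}=P(1\otimes L_n^{-1}).
\]
Apply $K\mapsto c\,(1\otimes K)$ to this equation. The first term becomes $\alpha s_2$. The second becomes $g\alpha$, because $c\,(1\otimes\pi\otimes g)=gc$. The right side becomes the map $u\otimes v\otimes z\mapsto v\otimes\theta_n(u\otimes z)$, for $z\in V^{\otimes(n+1)}$, and this is $\beta P_1$. The two forms of the statement agree since $\beta s_1=\beta P_1-g\alpha$.
\end{proof}

\begin{lemma}\label{lem:involution}
For all $n$, we have $\theta_nP=\theta_n$ and $\theta_n\iota=2$. Consequently $\tau_n^2=1$.
\end{lemma}

\begin{proof}
The last claim follows from the first two, since $P\iota=\iota$ gives
\[
\tau_n^2=1-\iota\theta_n-\iota\theta_nP+\iota(\theta_n\iota)\theta_n.
\]
The first two hold for $\theta_0=\frac2rc$. Assume them for $n$. Then $s_2^2=1$, $\beta P_2=\beta$, and $\beta\iota_{23}=2$, and also $\beta P_1\iota_{23}=\beta P_2\iota_{12}=g$. Multiplying the identity of Lemma~\ref{lem:key} by $s_2$ on the right, and separately by $g$ on the left, gives
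\[
\alpha+g\alpha s_2=\beta P_1P_2-g\beta,\qquad g\alpha s_2+g^2\alpha=g\beta P_1 .
\]
Subtracting, we get
\[
(1-g^2)\alpha=\beta P_1P_2-g\beta(1+P_1).
\]
The right side is unchanged by composing with $P_1$ on the right, because $\beta P_1P_2P_1=\beta P_2P_1P_2=\beta P_1P_2$. Composing it with $\iota_{12}$ gives $\beta\iota_{23}-2g\beta\iota_{12}=2(1-g^2)$. Finally, $1-g^2$ is invertible by Lemma~\ref{lem:L}: it is $1$ on $\rad V\otimes V^{\otimes n}$ and $L_n^{-2}(L_n-1)(L_n+1)$ on $V_\circ\otimes V^{\otimes n}$. Thus $\alpha P_1=\alpha$ and $\alpha\iota_{12}=2$, which are the claims for $n+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:action}]
Equivariance and (1) hold by construction, and $s_i^2=1$ by Lemma~\ref{lem:involution}. So it suffices to check the remaining relations that involve $s_1$. For $j\ge3$, the operator $s_j$ is an equivariant endomorphism of the last $d-2$ factors, and hence commutes with $s_1$ by Lemma~\ref{lem:L}(2).

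For the braid relation, put $\delta=\alpha s_2=\beta s_1$, so that $\delta s_1=\beta$ and $\delta s_2=\alpha$. Expanding each product from the left gives
\begin{align*}
s_1s_2s_1&=P_1s_2s_1-\iota_{12}\beta=P_1P_2s_1-\iota_{13}\delta-\iota_{12}\beta=P_1P_2P_1-\iota_{23}\alpha-\iota_{13}\delta-\iota_{12}\beta,\\
s_2s_1s_2&=P_2s_1s_2-\iota_{23}\alpha=P_2P_1s_2-\iota_{13}\delta-\iota_{23}\alpha=P_2P_1P_2-\iota_{12}\beta-\iota_{13}\delta-\iota_{23}\alpha,
\end{align*}
and these agree.

For (2), the image of $1-\tau_n=(1-P)+\iota\theta_n$ lies in $R\otimes V^{\otimes n}$. Conversely, $\tau_n$ acts on this subspace by $-1$: by Lemma~\ref{lem:involution}, $\theta_n$ kills $\bigwedge^2V\otimes V^{\otimes n}$ and $\tau_n\iota=\iota-2\iota$.
\end{proof}

\section{Equivariant pure free resolutions}\label{sec:equivariant}

\subsection{The functor $\Phi$}

We now let $E$ vary over ordinary vector spaces and regard $S=S^\bullet(E)$ as a polynomial functor of $E$. An \defi{$S$-module} is a polynomial functor $M$ (a direct sum of Schur functors) together with an action of $S$ that is natural in $E$.

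Let $x_1,\dots,x_d$ be the standard basis of $\kk^d$, and let $M_{[d]}\subseteq M(\kk^d)$ be the weight space of weight $(1,\dots,1)$. It is a representation of $\fS_d$. Let $\sigma\colon\kk^d\to\kk^{d+1}$ send $x_i$ to $x_{i+1}$, and define
\[
\mu\colon M_{[d]}\to M_{[d+1]},\qquad\mu(w)=x_1\cdot M(\sigma)(w).
\]
This is the usual passage from $S$-modules to FI-modules \cite{CEF,SS}. The map $\mu$ is $\fS_d$-equivariant, where $\fS_d\subset\fS_{d+1}$ permutes the last $d$ letters. Also, $\mu^2(w)=x_1x_2\cdot M(\sigma^2)(w)$ is fixed by the transposition $(1\,2)$.

Using the action from Theorem~\ref{thm:action} and taking coinvariants, define the graded $G$-representation
\[
\Phi(M)=\bigoplus_{d\ge0}\big(V^{\otimes d}\otimes M_{[d]}\big)_{\fS_d}.
\]
This makes sense for any polynomial functor $M$, and it is exact in $M$. We set $\bbs^A_\lambda=\Phi(\bbs_\lambda)$.

\begin{prop}\label{prop:Phi}
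\begin{enumerate}
\item The representation $\bbs_\lambda^A$ satisfies \eqref{eq:JT} and has the same dimension as $\bbs_\lambda(\kk^{m-1|1})$.
\item If $M$ is an $S$-module, then the rule $v\cdot[z\otimes w]=[v\otimes z\otimes\mu(w)]$ makes $\Phi(M)$ a $G$-equivariant graded $A$-module, functorially in $M$.
\item $\Phi(S\otimes\bbs_\lambda)$ is the free $A$-module generated by $\bbs^A_\lambda$ in degree $|\lambda|$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Proof of (1):} Let $a_1+\cdots+a_\ell=d$. For $M=S^{a_1}\otimes\cdots\otimes S^{a_\ell}$, the representation $M_{[d]}$ is induced from the trivial representation of $\fS_{a_1}\times\cdots\times\fS_{a_\ell}$. By Theorem~\ref{thm:action}(2),
\[
\Phi(M)\cong(V^{\otimes d})_{\fS_{a_1}\times\cdots\times\fS_{a_\ell}}=A_{a_1}\otimes\cdots\otimes A_{a_\ell}.
\]
Applying the exact functor $\Phi$ to the Jacobi--Trudi identity gives \eqref{eq:JT}. The dimensions agree because $A$ and $S^\bullet(\kk^{m-1|1})$ both have Hilbert series $(1+t)/(1-t)^{m-1}$.

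\textbf{Proof of (2):} The rule is well defined by Theorem~\ref{thm:action}(1) and the equivariance of $\mu$. So the tensor algebra on $V$ acts on $\Phi(M)$. An element $\rho\in R$ sends $[z\otimes w]$ to $[\rho\otimes z\otimes\mu^2(w)]$. This class is zero, since $\rho\otimes z$ lies in the image of $1-s_1$ and $\mu^2(w)$ is fixed by $(1\,2)$. Hence the action factors through $A$.

\textbf{Proof of (3):} Put $k=|\lambda|$, $W=(\bbs_\lambda)_{[k]}$, and $M=S\otimes\bbs_\lambda$. Then $M_{[d]}=0$ for $d<k$. For $j\ge0$, decompose $M_{[j+k]}$ according to which $j$ variables appear in the factor $S$. This shows that $M_{[j+k]}$ is induced from the representation $\mu^j(1\otimes W)\cong W$ of $\fS_j\times\fS_k$, on which $\fS_j$ acts trivially. By Theorem~\ref{thm:action}, the $\fS_j$-coinvariants of $V^{\otimes(j+k)}$ are $A_j\otimes V^{\otimes k}$, and $\fS_k$ acts only on the factor $V^{\otimes k}$. Therefore
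\[
\Phi(M)_{j+k}\cong(V^{\otimes(j+k)}\otimes W)_{\fS_j\times\fS_k}=A_j\otimes(V^{\otimes k}\otimes W)_{\fS_k}=A_j\otimes\bbs^A_\lambda .
\]
From right to left, this isomorphism is the multiplication defined in (2).
\end{proof}

\subsection{EFW complexes over odd quadrics}

\begin{proof}[Proof of Theorem~\ref{thm:equivariant}]
As $E$ varies, Theorem~\ref{thm:EFW} gives an acyclic complex $\bF$ of $S$-modules with terms $S\otimes\bbs_{\lambda^{(i)}}$. Apply $\Phi$ and lower all degrees by $|\lambda^{(0)}|$. Since $|\lambda^{(i)}|=|\lambda^{(0)}|+d_i$, Proposition~\ref{prop:Phi} yields an acyclic $G$-equivariant complex with terms $A(-d_i)\otimes\bbs^A_{\lambda^{(i)}}$. It is minimal because the $d_i$ strictly increase.

The module it resolves is $\Phi({\rm H}_0(\bF))$. This is finitely generated and, by Lemma~\ref{lem:EFW}(1), vanishes in large degrees, so it has finite length. Proposition~\ref{prop:Phi}(1) and Lemma~\ref{lem:EFW}(2) show which terms are nonzero, and give the two stated degree sequences.
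\end{proof}

\begin{remark}
It matters that $\tau_n-P$ takes values in $q\otimes V^{\otimes n}$. In \cite{SV}, $V$ acts instead by left multiplication on ${\rm U}(\mathfrak{g}_{V,E})/I$. Here $\mathfrak{g}_{V,E}=(V\otimes E)\oplus\bigwedge^2E$ has bracket $[v\otimes e,v'\otimes e']=\langle v,v'\rangle\,e\wedge e'$, and $I$ is the left ideal generated by the elements $q_{ee'}$ of $q\otimes S^2E$. That action does not appear to factor through $A$, as \cite[Lemma 5.19]{SV} requires.

Indeed, let $r=m\ge3$, let $v\neq0$, and let $e,e'$ be independent. Then
\[
q_{ee}\cdot(v\otimes e')\equiv2(v\otimes e)(e\wedge e')\pmod I.
\]
The right side is nonzero of PBW degree $2$. The elements of $I$ of the same weight are $(w\otimes e')q_{ee}+(w'\otimes e)q_{ee'}$, and the nonzero ones have PBW degree $3$, because the symbols of $q_{ee}$ and $q_{ee'}$ are coprime quadrics. So the right side is not in $I$. Proposition~\ref{prop:Phi} supplies a functor with the properties that \cite{SV} needs, and the statement of \cite[Theorem 6.3]{SV} is unaffected.
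\end{remark}

\end{document}
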